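\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\ax}[1]{\mathbf{#1}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\CZFP}{\mathbf{CZF}_{\mathcal P}}
\newcommand{\KPP}{\mathbf{KP}(\mathcal P)}
\newcommand{\DP}{\Delta_0^{\mathcal P}}
\newcommand{\SP}{\Sigma^{\mathcal P}}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\na}{{\sim}}
\newcommand{\eps}{\mathrel{\varepsilon}}

\title{The Strength of Constructive Set Theory\\ with Power Sets and Regular Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

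\begin{document}
\maketitle

\begin{abstract}
In this paper we determine the proof-theoretic strength of constructive Zermelo--Fraenkel set theory with both the power set axiom and the regular extension axiom. It proves the same $\Pi^0_2$ sentences as $\ax{ZFC}$ with Separation and Collection restricted to $\Sigma_2$ formulas, and the same as Power Kripke--Platek set theory with $V=L$. In particular the three theories are equiconsistent. The result is unaffected by the axiom of choice, and it extends to inaccessible and Mahlo sets.
\end{abstract}

\section{Introduction}

Constructive Zermelo--Fraenkel set theory $\ax{CZF}$ was introduced by Aczel \cite{Acz78} as a set-theoretic counterpart of Martin-L\"of type theory. He later added the regular extension axiom $\ax{REA}$ \cite{Acz86}, which ensures that bounded inductive definitions define sets.

The strength of these theories is well understood. $\ax{CZF}$ is as strong as Kripke--Platek set theory $\ax{KP}$, and $\ax{CZF}+\ax{REA}$ is as strong as $\ax{KPi}$, which adds to $\ax{KP}$ that every set belongs to an admissible set \cite{GR}. The effect on $\ax{CZF}$ of the two impredicative axioms it omits is also known. With full Separation it reaches second-order arithmetic, as shown by Lubarsky \cite{Lub}. With the power set axiom $\ax{Pow}$ it reaches Power Kripke--Platek set theory $\KPP$, as shown by Rathjen \cite{Rat12}. With both it becomes $\ax{IZF}$, which Friedman \cite{Fri73} proved equiconsistent with $\ax{ZF}$.

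However, as far as we know, the strength of $\ax{CZF}+\ax{Pow}+\ax{REA}$ has not been determined. The closest results are Rathjen's. He interpreted $\ax{CZF}+\ax{AC}$, which contains $\ax{Pow}$, in $\KPP+V=L$, and later showed that it is only as strong as $\KPP$ (see \cite[\S5]{Rat20}). The difference between these bounds is real, since Mathias \cite{Mat} found that $V=L$ increases the strength of Power Kripke--Platek set theory.

In this paper we prove that the larger bound becomes exact once $\ax{REA}$ is present. Namely, $\ax{CZF}+\ax{Pow}+\ax{REA}$ has the same $\Pi^0_2$ theorems as $\KPP+V=L$, and hence as the $\Sigma_2$ fragment of $\ax{ZFC}$ with full $\in$-induction. The same holds if $\ax{REA}$ is replaced by its weak form, or by W-types together with multiple choice, and it remains true if $\ax{AC}$ is added. The analogy with $\ax{KPi}$ would suggest a different answer, that every set belongs to some $V_\alpha$ satisfying $\KPP$. We shall see that over $\KPP$ a single such $V_\alpha$ already proves the consistency of the constructive theory.

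Our contribution is the lower bound, which needs no ordinal analysis. Bounded formulas are interpreted by Friedman's translations \cite{Fri73,Fri78}. Unbounded quantifiers are interpreted by a version of the forcing with which Avigad \cite{Avi}, building on Coquand and Hofmann \cite{CH}, reduced $\ax{KP}$ to its intuitionistic counterpart. Related forcing interpretations were used for extensions of $\ax{KP}$, including one with power sets, by Sato and Zumbrunnen \cite{SZ}. We isolate a bounding principle which follows from $\ax{Pow}+\ax{REA}$, is preserved by this interpretation, and classically yields Hartogs numbers. The upper bound adapts realizability in the style of Tharp \cite{Tha} and Rathjen, and the classical comparisons in Section~\ref{s:classical} use standard arguments (cf.\ \cite{Mat}). We include the proofs of both.

The last section collects the results and extends them to inaccessible and Mahlo sets. The corresponding extensions of $\ax{IZF}$ were treated by Friedman and \v{S}\v{c}edrov \cite{FS}.

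\section{Constructive and classical set theories}

We work in the first-order language with $\in$ and $=$. A formula is $\Delta_0$ if all its quantifiers have the form $\forall x\in y$ or $\exists x\in y$. It is $\DP$ if quantifiers $\forall x\subseteq y$ and $\exists x\subseteq y$ are allowed as well. The $\SP$ formulas are generated from the $\DP$ ones by $\wedge$, $\vee$, bounded quantifiers of both kinds and $\exists$. A sentence is $\Pi_2^{\Pw}$ if it has the form $\forall\underline x\,\exists\underline y\,\delta$ with $\delta$ in $\DP$. The classes $\Sigma_n$ are those of the L\'evy hierarchy. We write $xRy$ for the $\Delta_0$ formula $\langle x,y\rangle\in R$.

The theories we compare share the following axioms:
\begin{itemize}\setlength{\itemindent}{1.5em}
\item[$\ax{Ext})$] $\forall a\forall b\,(a\subseteq b\wedge b\subseteq a\to a=b)$
\item[$\ax{Pair})$] $\forall a\forall b\exists c\,(a\in c\wedge b\in c)$
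\item[$\ax{Union})$] $\forall a\exists b\,\forall x\in a\,(x\subseteq b)$
\item[$\ax{Pow})$] $\forall a\exists b\,\forall x\subseteq a\,(x\in b)$
\item[$\ax{Inf})$] $\exists a\,(\exists x\in a\,(x=\emptyset)\wedge\forall x\in a\,\exists y\in a\,(y=x\cup\{x\}))$
\item[$\ax{Ind}_\varphi)$] $\forall x\,(\forall y\in x\,\varphi(y)\to\varphi(x))\to\forall x\,\varphi(x)$, for every formula $\varphi$.
\end{itemize}
They differ in their logic and in which instances they contain of the schemes below. Parameters are allowed in all schemes.
\begin{itemize}\setlength{\itemindent}{1.5em}
\item[$\ax{Sep}_\varphi)$] $\exists b\,(\forall x\in b\,(x\in a\wedge\varphi)\wedge\forall x\in a\,(\varphi\to x\in b))$
\item[$\ax{Col}_\varphi)$] $\forall x\in a\,\exists y\,\varphi\to\exists b\,\forall x\in a\,\exists y\in b\,\varphi$
\item[$\ax{SCol}_\varphi)$] $\forall x\in a\,\exists y\,\varphi\to\exists b\,(\forall x\in a\,\exists y\in b\,\varphi\wedge\forall y\in b\,\exists x\in a\,\varphi)$.
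\end{itemize}
The theory $\CZFP=\ax{CZF}+\ax{Pow}$ is intuitionistic, with $\ax{Sep}$ for $\Delta_0$ formulas and $\ax{SCol}$ for all formulas. (The Subset Collection scheme of $\ax{CZF}$ follows from $\ax{Pow}$ and $\ax{SCol}$.) The theory $\KPP$ is classical, with $\ax{Sep}$ and $\ax{Col}$ for $\DP$ formulas. The theory $\ax{ZF}_2$ is classical, with $\ax{Sep}$ and $\ax{Col}$ for $\Sigma_2$ formulas, and $\ax{ZFC}_2$ is $\ax{ZF}_2+\ax{AC}$. We use freely the elementary development of $\ax{CZF}$ in \cite{AR}, including $\omega$, transitive closures and $\in$-recursion.

An inhabited transitive set $C$ is \emph{regular} if, whenever $a\in C$ and $\forall x\in a\,\exists y\in C\,xRy$, there is $b\in C$ such that
$$\forall x\in a\,\exists y\in b\,xRy\qquad\text{and}\qquad\forall y\in b\,\exists x\in a\,xRy.$$
It is \emph{weakly regular} if only the first condition on $b$ is required. The axiom $\ax{REA}$ (resp.\ $\ax{wREA}$) says that every set is included in a regular (resp.\ weakly regular) set.

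Van den Berg and Moerdijk \cite{BM} use instead two other axioms. The first, $\ax{WS}$, says that W-types are sets, and it follows from $\ax{REA}$. The second, $\ax{AMC}$, follows from $\ax{AC}$. It says that for every set $Y$ there is a set of surjections onto $Y$ such that, given any surjection onto $Y$, some member of the set factors through it.

Our lower bound uses only the following \emph{bounding principle}:
\begin{equation*}
\forall X\,\exists C\,\forall R\,\exists b\in C\,\forall x\in X\,(\exists y\in C\,xRy\to\exists y\in b\,xRy).\tag*{($\ax{Bd}$)}
\end{equation*}

\begin{lemma}\label{bd}
In $\CZFP$, each of $\ax{wREA}$ and $\ax{WS}+\ax{AMC}$ implies $\ax{Bd}$.
\end{lemma}
\begin{proof}
Under $\ax{wREA}$, take a weakly regular $C\supseteq\Pw(X)$. Given $R$, the set $Y=\{x\in X\mid\exists y\in C\,xRy\}$ belongs to $C$, and weak regularity applied to $Y$ gives $b$.

Under $\ax{WS}+\ax{AMC}$, use $\ax{SCol}$ to obtain a set $\mathcal D$ which contains, for each $Y\subseteq X$, the domains of a family of surjections as in $\ax{AMC}$. Let $W$ be the set of well-founded trees $\sup(D,f)$ with $D\in\mathcal D$ and $f:D\to W$. Put $e(\sup(D,f))=\{e(f(d))\mid d\in D\}$ and $C=\{e(w)\mid w\in W\}$. Given $R$, define $Y$ as before. The projection $\{\langle x,w\rangle\in Y\times W\mid xR\,e(w)\}\to Y$ is onto. So there are $D\in\mathcal D$, a surjection $g:D\to Y$ and a map $f:D\to W$ with $g(d)\,R\,e(f(d))$ for all $d\in D$. Take $b=e(\sup(D,f))$.
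\end{proof}

We identify arithmetic with the theory of hereditarily finite sets. Let
\begin{align*}
\mathrm{Cl}(w)&:\equiv\exists x\in w\,(x=\emptyset)\wedge\forall x,y\in w\,\exists z\in w\,(z=x\cup\{y\}),\\
\mathrm{H}(w)&:\equiv\mathrm{Cl}(w)\wedge\forall v\subseteq w\,(\mathrm{Cl}(v)\to w\subseteq v).
\end{align*}
Each of our theories proves that a unique set $\HF$ satisfies $\mathrm H$. It is transitive, its elements are finitely enumerable, and $\Delta_0$ formulas are decidable on it. An \emph{arithmetical} sentence is one of the form $\forall w\,(\mathrm H(w)\to\psi^w)$, where $\psi^w$ is the relativization of a sentence $\psi$ to $w$. It is $\Pi^0_2$ if $\psi$ is $\forall x\exists y\,\delta$ with $\delta$ in $\Delta_0$. Its \emph{negative translation} is obtained by rewriting $\vee$ and $\exists$ in $\psi$ in terms of $\neg$, $\wedge$ and $\forall$.

\section{Power Kripke--Platek set theory and Hartogs numbers}\label{s:classical}

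Since $\KPP$ amounts to $\ax{KP}$ with a function symbol for the power set, the usual proofs \cite{Bar} give Collection, Replacement and recursion for $\SP$ formulas. They also show that every $\SP$ formula is equivalent to one of the form $\exists y\,\delta$ with $\delta$ in $\DP$. A \emph{cardinal} is an initial ordinal; being a cardinal is a $\SP$ property. Let $\ax{Har}$ be the statement that for every set $X$ some ordinal does not inject into $X$. It implies that there are arbitrarily large uncountable cardinals.

\begin{lemma}\label{har}
In $\KPP$, each of $\ax{Bd}$ and $\Sigma_1$-Separation implies $\ax{Har}$.
\end{lemma}
\begin{proof}
Let $C$ be given by $\ax{Bd}$ for $X$, and suppose that $f:\rk C\to X$ is injective. Take $R=\{\langle f(\rk y),y\rangle\mid y\in C\}$ and a corresponding $b\in C$. For $x=f(\rk b)$ we have $xRb$, so $xRy$ for some $y\in b$. Then $\rk y=\rk b$, which is impossible.

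Under $\Sigma_1$-Separation, the reflexive orderings of subsets of $X$ which are isomorphic to an ordinal form a set. By Collection their order types are bounded, and a larger ordinal does not inject into $X$.
\end{proof}

\begin{lemma}\label{zf2}
$\ax{ZF}_2$ proves the axioms of $\KPP+\ax{Har}$.
\end{lemma}
\begin{proof}
If $t$ is transitive, then $\Pw(t)$ is transitive, includes $t$, and contains every subset of each of its elements. Hence, for $\delta$ in $\DP$ and $\underline x$ in $t$,
\begin{equation}\label{abs}
\delta(\underline x)\leftrightarrow\delta^{\Pw(t)}(\underline x).
\end{equation}
Transitive closures exist and $M=\Pw(t)$ is a $\Pi_1$ formula, so $\delta$ is equivalent to a $\Sigma_2$ formula. This gives $\KPP$, and Lemma~\ref{har} gives $\ax{Har}$.
\end{proof}

We recall some facts about $L$ which are provable in $\ax{KP}$ with Infinity \cite{Bar,Dev}. The class $L$ satisfies $\ax{KP}+V=L$. The map $\alpha\mapsto L_\alpha$, the well-ordering $<_L$ and the map sending a constructible set to its set of $<_L$-predecessors are $\Sigma_1$. For infinite $\alpha$, the set $L_\alpha$ is equinumerous with $\alpha$. For limit $\lambda$, every elementary substructure of $L_\lambda$ collapses to some $L_\beta$.

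\begin{lemma}\label{cond}
In $\KPP$, let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item Every constructible subset of an element of $L_\kappa$ belongs to $L_\kappa$.
\item $\Sigma_1$ formulas are absolute between $L_\kappa$ and $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega\le\alpha<\kappa$ and $y\in L$. Choose a limit $\lambda>\alpha$ with $y\in L_\lambda$. The elements definable in $L_\lambda$ from parameters in $L_\alpha\cup\{y\}$ form an elementary substructure which injects into $\alpha$. Its collapse $\pi$ therefore maps it onto some $L_\beta$ with $\beta<\kappa$, fixing $L_\alpha$ pointwise. If $y\subseteq L_\alpha$ then $\pi(y)=y$, which gives (i). In any case $\pi(y)$ satisfies the same $\Delta_0$ formulas as $y$ with parameters in $L_\alpha$, which gives (ii).
\end{proof}

\begin{proposition}\label{inner}
$\KPP+\ax{Har}$ proves the relativization to $L$ of every axiom of $\KPP+V=L$.
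\end{proposition}
\begin{proof}
Only $\ax{Pow}$ and the two $\DP$ schemes need attention. Let $\kappa$ be an uncountable cardinal with all parameters in $L_\kappa$. By Lemma~\ref{cond}(i), $L_\kappa$ witnesses $\ax{Pow}$ in $L$, and $\delta^L\leftrightarrow\delta^{L_\kappa}$ for every $\DP$ formula $\delta$. So $\ax{Sep}_\delta$ reduces to $\Delta_0$-Separation in $L$.

Suppose that $\forall x\in a\,\exists y\in L\,\delta^L$. Then for each $x\in a$ there is an uncountable cardinal $\lambda\ge\kappa$ with $\exists y\in L_\lambda\,\delta^{L_\lambda}$. This is a $\SP$ property of $x$ and $\lambda$, so such cardinals can be found below a single ordinal $\alpha$. Then $L_\alpha$ witnesses $\ax{Col}_\delta$ in $L$.
\end{proof}

\begin{proposition}\label{vl}
$\KPP+V=L$ proves the axioms of $\ax{ZFC}_2$. It also proves that $L_\kappa$ is a regular set for every regular uncountable cardinal $\kappa$, and hence it proves $\ax{REA}$.
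\end{proposition}
\begin{proof}
Every set is equinumerous with an ordinal. This gives $\ax{AC}$ and, by Cantor's theorem applied to $\Pw(X)$, it gives $\ax{Har}$. By Lemma~\ref{cond}(ii), a $\Pi_1$ formula holds if and only if it holds in $L_\kappa$ for some uncountable cardinal $\kappa$ with the parameters in $L_\kappa$. So every $\Sigma_2$ formula is equivalent to a $\SP$ formula, and $\Sigma_2$-Collection follows.

For $\Sigma_2$-Separation it suffices to show that $S=\{x\in a\mid\exists y\,\delta\}$ is a set when $\delta$ is $\DP$. Put $s(\alpha)=\{x\in a\mid\exists y\in L_\alpha\,\delta\}$, and suppose that no $s(\alpha)$ equals $S$. By $\SP$ recursion, let $\alpha_\xi$ be the least $\alpha$ with $s(\alpha)\supsetneq s(\sup_{\eta<\xi}\alpha_\eta)$. Then $\xi\mapsto s(\alpha_\xi)$ injects every ordinal into $\Pw(a)$, contrary to $\ax{Har}$.

Let $\kappa$ be regular and uncountable, let $a\in L_\kappa$, and suppose that $\forall x\in a\,\exists y\in L_\kappa\,xRy$. Choose $f:a\to L_\kappa$ with $xRf(x)$. As $|a|<\kappa$, the range of $f$ is included in some $L_\beta$ with $\beta<\kappa$. It belongs to $L_\kappa$ by Lemma~\ref{cond}(i). Thus $L_\kappa$ is regular. Infinite successor cardinals are regular by $\ax{AC}$, so $\ax{REA}$ holds.
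\end{proof}

\section{A classical model inside $\CZFP$}\label{s:model}

Throughout this section we reason in $\CZFP$. Let $\Omega=\Pw(\{0\})$. We identify $S\in\Omega$ with the statement $0\in S$. Then $\Omega$ is closed under the connectives and under quantification of set-indexed families.

Fix $A\in\Omega$, which will interpret falsity, and write $\na S$ for $S\to A$. We call $S$ \emph{stable} if $\na\na S\to S$. The statements $A$ and $\na S$ are stable. So are conjunctions and universal quantifications of stable statements, and implications with stable conclusion. When proving a stable statement we may use a hypothesis $\na\na S$ as if it were $S$.

Every set will serve as a name. By $\in$-recursion we define truth values
\begin{align*}
a\approx b&:=(\forall u\in a\,\na\na\exists v\in b\;u\approx v)\wedge(\forall v\in b\,\na\na\exists u\in a\;u\approx v),\\
a\eps b&:=\na\na\exists v\in b\;a\approx v,\\
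a\sqsubseteq b&:=\forall u\in a\;u\eps b.
\end{align*}
Formulas of the classical theory are written with $\bot,\wedge,\to,\forall$ only. The other logical symbols are the usual abbreviations, a bounded existential quantifier being the dual of the bounded universal one. To each $\DP$ formula $\delta$ with sets as parameters we assign $\val\delta\in\Omega$:
\begin{enumerate}
\item $\val{a=b}:=a\approx b$, $\quad\val{a\in b}:=a\eps b$, $\quad\val\bot:=A$;
\item $\val{\delta\wedge\delta'}:=\val\delta\wedge\val{\delta'}$, $\quad\val{\delta\to\delta'}:=\val\delta\to\val{\delta'}$;
\item $\val{\forall x\in a\,\delta(x)}:=\forall u\in a\,\val{\delta(u)}$;
\item $\val{\forall x\subseteq a\,\delta(x)}:=\forall u\in\Pw(a)\,\val{\delta(u)}$.
\end{enumerate}
All these values are stable, and $\val{\exists x\in a\,\delta(x)}$ is equivalent to $\na\na\exists u\in a\,\val{\delta(u)}$.

The definition is uniform in a code for $\delta$. Indeed, if $t$ is transitive and the parameters lie in $\Pw(t)$, the clauses only refer to parameters in $\Pw(t)$. They thus define a set function by recursion on codes, and by induction on codes its values do not depend on $t$.

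A \emph{test} $\tau$ consists of a code for a $\DP$ formula $\delta(y,\underline x)$ and parameters $\underline a$. We put $\tau(c):=\val{\delta(c,\underline a)}$ and think of $\tau$ as the hypothesis $\forall y\,\delta(y,\underline a)$. A \emph{condition} is a set of tests. For a condition $p$, a set $b$ and $S\in\Omega$ we write
$$p^b:=\forall\tau\in p\,\forall c\in b\;\tau(c),\qquad\qquad p\vdash S\;:\equiv\;\exists b\,(p^b\to S).$$
Note that $p^{b'}\to p^b$ when $b\subseteq b'$. For each formula $\varphi$ we define a formula $p\Vdash\varphi$, where $q$ ranges over conditions:
\begin{enumerate}
\item $p\Vdash\varphi\;:\equiv\;p\vdash\val\varphi$, if $\varphi$ is atomic or $\bot$;
\item $p\Vdash\varphi\wedge\psi\;:\equiv\;(p\Vdash\varphi)\wedge(p\Vdash\psi)$;
\item $p\Vdash\varphi\to\psi\;:\equiv\;\forall q\supseteq p\,((q\Vdash\varphi)\to(q\Vdash\psi))$;
\item $p\Vdash\forall x\,\varphi(x)\;:\equiv\;\forall a\,(p\Vdash\varphi(a))$.
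\end{enumerate}
We say that $\varphi$ is \emph{valid} if $\emptyset\Vdash\varphi$.

\begin{remark}
The usual negative translation verifies Collection by separating the elements of $a$ which have a witness. That requires Separation for an unbounded formula, which $\CZFP$ lacks. The existential quantifier in $p\vdash S$ takes its place, because a refutation of a universal hypothesis comes with a set containing the instances used.
\end{remark}

\subsection{Useful lemmas}

\begin{lemma}\label{eq}
\leavevmode
\begin{enumerate}
\item $\approx$ is an equivalence relation, $\eps$ respects it in both arguments, $u\in a$ implies $u\eps a$, and $a\approx b$ is equivalent to $a\sqsubseteq b\wedge b\sqsubseteq a$.
\item If $c\sqsubseteq a$, then $c\approx u$ for some $u\subseteq a$.
\item $\val\delta$ is unchanged when parameters are replaced by $\approx$-equivalent ones.
\end{enumerate}
\end{lemma}
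\begin{proof}
(i) Reflexivity, symmetry and transitivity follow by $\in$-induction. For instance, assume $a\approx b\approx c$ and $u\in a$. The goal $\na\na\exists w\in c\;u\approx w$ is stable, so we may take $v\in b$ and $w\in c$ with $u\approx v\approx w$ and apply the induction hypothesis to $u$. The other half of $a\approx c$ is proved in the same way. The remaining claims follow by unfolding the definitions.

(ii) Take $u=\{v\in a\mid v\eps c\}$. Clearly $u\sqsubseteq c$. If $w\in c$, we may take $v\in a$ with $w\approx v$. Then $v\in u$, so $w\eps u$.

(iii) We use induction on $\delta$. Let $a\approx a'$. In the case of $\forall x\in a$, given $v\in a'$ we may by stability take $u\in a$ with $u\approx v$. In the case of $\forall x\subseteq a$, given $v\subseteq a'$ we have $v\sqsubseteq a$, and (ii) applies. The other cases are immediate from (i).
\end{proof}

For a $\DP$ formula $\delta$ with parameters, let $p+\delta$ be the condition obtained by adding to $p$ the test given by $\delta$ with a dummy variable $y$.

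\begin{lemma}\label{vdash}
\leavevmode
\begin{enumerate}
\item $p\vdash S$ is monotone in $p$ and in $S$, and $\emptyset\vdash S$ is equivalent to $S$.
\item If $(S_i)_{i\in I}$ is a set-indexed family with $p\vdash S_i$ for all $i$, then $p\vdash\forall i\in I\,S_i$.
\item $p+\delta\vdash\val\delta$. Moreover $p+\delta\vdash S$ implies $p\vdash(\val\delta\to S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear. For (ii), Collection gives a set $\mathcal B$ such that $\forall i\in I\,\exists b\in\mathcal B\,(p^b\to S_i)$, and $\bigcup\mathcal B$ is the required witness. For (iii), note that $(p+\delta)^{\{0\}}$ implies $\val\delta$, and that $p^b\wedge\val\delta$ implies $(p+\delta)^b$.
\end{proof}

\begin{lemma}\label{delta}
If $\delta$ is $\DP$, then $p\Vdash\delta$ if and only if $p\vdash\val\delta$. In particular $\delta$ is valid if and only if $\val\delta$ holds.
\end{lemma}
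\begin{proof}
We use induction on $\delta$. The atomic case is the definition, and conjunction follows from Lemma~\ref{vdash}(i),(ii).

Suppose that $p\vdash(\val\delta\to\val{\delta'})$, $q\supseteq p$ and $q\vdash\val\delta$. Then $q\vdash\val{\delta'}$ by the same two clauses. Conversely, if $p\Vdash\delta\to\delta'$, then $p+\delta\vdash\val{\delta'}$, and Lemma~\ref{vdash}(iii) applies.

By the induction hypothesis, $p\Vdash\forall x\in a\,\delta(x)$ means that $p\vdash(c\eps a\to\val{\delta(c)})$ for every $c$. This gives $p\vdash\val{\delta(u)}$ for every $u\in a$, and so $p\vdash\forall u\in a\,\val{\delta(u)}$ by Lemma~\ref{vdash}(ii). Conversely, $\forall u\in a\,\val{\delta(u)}$ implies $c\eps a\to\val{\delta(c)}$ by stability and Lemma~\ref{eq}(iii). For $\forall x\subseteq a$ the argument is the same, with $c\sqsubseteq a$ in place of $c\eps a$ and $u$ ranging over the set $\Pw(a)$, using Lemma~\ref{eq}(ii).
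\end{proof}

\begin{lemma}\label{logic}
Forcing is monotone in the condition, and the formulas forced by a condition are closed under consequence in classical logic with equality.
\end{lemma}
\begin{proof}
The clauses are those of a Kripke model with constant domain in which $\bot$ is treated as an atom. So forcing is monotone and minimal logic is sound. If $\varphi$ is atomic or $\bot$, then $\neg\neg\varphi\to\varphi$ is valid by stability and Lemma~\ref{delta}. In minimal logic this property is preserved by $\wedge$, $\to$ and $\forall$, so it holds for all formulas. Reflexivity of equality and substitution in atomic formulas are valid by Lemmas~\ref{eq} and~\ref{delta}.
\end{proof}

\begin{lemma}\label{bounded}
Let $\varphi$ be any formula. If $p\Vdash\varphi(u)$ for every $u\in a$, then $p\Vdash\forall x\in a\,\varphi(x)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{logic} it suffices to show that any $q\supseteq p$ which forces $c\in a$ and $\neg\varphi(c)$ forces $\bot$. For $u\in a$, the condition $q+(c=u)$ forces $c=u$, $\varphi(u)$ and $\neg\varphi(c)$, hence $\bot$. So $q\vdash\na(c\approx u)$. Lemma~\ref{vdash}(ii) gives $q\vdash\na\exists u\in a\;c\approx u$. Together with $q\vdash c\eps a$, this yields $q\vdash A$.
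\end{proof}

\begin{lemma}\label{hf}
\leavevmode
\begin{enumerate}
\item If $\delta$ is $\Delta_0$ with parameters in $\HF$, then $\val\delta$ is equivalent to $\delta\vee A$.
\item $\val{\mathrm H(\HF)}$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For decidable $D$, the statement $\na\na D$ is equivalent to $D\vee A$. On decidable statements, the operation $D\mapsto D\vee A$ commutes with $\wedge$, with $\to$ and with universal quantification over a finitely enumerable set. The claim follows for $a=b$ by $\in$-induction, then for $a\in b$, and then by induction on $\delta$.

(ii) Let $v\subseteq\HF$. By (i), $\val{\mathrm{Cl}(v)}$ is equivalent to
$$\na\na(\emptyset\in v)\wedge\forall a,b\in v\;\na\na(a\cup\{b\}\in v).$$
This holds for $v=\HF$. Whenever it holds, the set $\{a\in\HF\mid\na\na(a\in v)\}$ satisfies $\mathrm{Cl}$, so it is all of $\HF$. Hence $\HF\sqsubseteq v$.
\end{proof}

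\subsection{Validity of axioms}

We now check the axioms of $\KPP$, and then $\ax{Bd}$. By Lemmas~\ref{delta} and~\ref{logic}, a formula $\exists y\,\delta(y)$ with $\delta$ in $\DP$ is valid as soon as $\val{\delta(b)}$ holds for some set $b$.

\subsubsection{Extensionality, Pair, Union, Power set and Infinity}
$\ax{Ext}$ is valid by Lemma~\ref{eq}(i). The sets $\{a,b\}$, $\bigcup a$ and $\Pw(a)$ witness $\ax{Pair}$, $\ax{Union}$ and $\ax{Pow}$, because $u\in c$ implies $u\eps c$. The set $\omega$ witnesses $\ax{Inf}$ by Lemma~\ref{hf}(i).

\subsubsection{Separation}
For $\delta$ in $\DP$ take $b=\{u\in a\mid\val{\delta(u)}\}$. If $u\in b$, then $u\eps a$ and $\val{\delta(u)}$. If $u\in a$ and $\val{\delta(u)}$, then $u\eps b$. So $b$ witnesses $\ax{Sep}_\delta$.

\subsubsection{$\in$-Induction}
Suppose that $p\Vdash\forall x\,(\forall y\in x\,\varphi(y)\to\varphi(x))$. If $p\Vdash\varphi(u)$ for all $u\in a$, then $p\Vdash\varphi(a)$ by Lemma~\ref{bounded}. By $\in$-induction in $\CZFP$ we get $p\Vdash\forall x\,\varphi(x)$.

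\subsubsection{Collection}
Let $\delta$ be $\DP$ and suppose that $p\Vdash\forall x\in a\,\neg\forall y\,\neg\delta(x,y)$. Fix $u\in a$, and let $q$ be $p$ together with the test given by $\neg\delta(u,y)$. For every $c$, the set $\{c\}$ witnesses $q\vdash\val{\neg\delta(u,c)}$. Thus $q\Vdash\forall y\,\neg\delta(u,y)$ by Lemma~\ref{delta}, and so $q\Vdash\bot$. This means that for some $b$
$$p^b\wedge\forall c\in b\,\na\val{\delta(u,c)}\;\to\;A.$$
We have shown that
$$\forall u\in a\,\exists b\,\bigl(p^b\to\val{\exists y\in b\,\delta(u,y)}\bigr).$$
Enlarging $b$ strengthens the antecedent of this implication and weakens its consequent. So by Collection and Union a single set $B$ works for all $u\in a$. Then $p\vdash\val{\forall x\in a\,\exists y\in B\,\delta(x,y)}$, and $p$ forces the conclusion of $\ax{Col}_\delta$.

\subsubsection{The bounding principle}\label{ss:bd}
Assume $\ax{Bd}$, and let $C$ be a set that it provides for $X$. Given any set $R$, form
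$$R'=\{\langle x,y\rangle\in X\times C\mid\val{xRy}\}$$
and take $b\in C$ corresponding to $R'$. For $x\in X$, the statement $\exists y\in C\,\val{xRy}$ implies $\exists y\in b\,\val{xRy}$. Applying $\na\na$ to both, we obtain
$$\val{\forall x\in X\,(\exists y\in C\,xRy\to\exists y\in b\,xRy)}.$$
Since $b\in C$ and $R$ was arbitrary, $\ax{Bd}$ is valid.

\subsection{Arithmetical consequences}

\begin{proposition}\label{lower}
If $\KPP+\ax{Har}$ proves an arithmetical sentence, then $\CZFP+\ax{Bd}$ proves its negative translation. If the sentence is $\Pi^0_2$, then $\CZFP+\ax{Bd}$ proves the sentence itself.
\end{proposition}
\begin{proof}
Let the sentence be $\forall w\,(\mathrm H(w)\to\psi^w)$. By Lemma~\ref{har} it follows from $\KPP+\ax{Bd}$. So $\CZFP+\ax{Bd}$ proves that it is valid for every $A\in\Omega$. By Lemmas~\ref{delta} and~\ref{hf}(ii), $\val{\psi^{\HF}}$ holds for every $A$. For $A=\emptyset$ this is the negative translation, by Lemma~\ref{hf}(i).

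Now let $\psi$ be $\forall x\exists y\,\delta(x,y)$ with $\delta$ in $\Delta_0$. Given $a\in\HF$, take for $A$ the truth value of $\exists b\in\HF\,\delta(a,b)$. We have $\na\na\exists b\in\HF\,\val{\delta(a,b)}$, and by Lemma~\ref{hf}(i) each $\val{\delta(a,b)}$ implies $A$. Therefore $A$ holds.
\end{proof}

\section{A realizability model inside $\KPP+V=L$}\label{s:real}

In this section we reason in $\KPP+V=L$, and $\vee$ and $\exists$ are again primitive. By \eqref{abs}, both truth and falsity of coded $\DP$ formulas are $\SP$ relations. Let $e=\langle\theta,z\rangle$, where $\theta$ is the code of a $\DP$ formula in four variables. We put $e\cdot x=y$ if $y$ is the first component of the $<_L$-least pair $\langle y,w\rangle$ satisfying $\theta(z,x,y,w)$. If there is no such pair, or $e$ is not of this form, $e\cdot x$ is undefined.

Application has a $\SP$ graph, and we associate it to the left. If a partial function $F(z,x)$ has a $\SP$ graph, written as $\exists w\,\theta$, then $\Lambda x.F(z,x):=\langle\theta,z\rangle$ is an index for $x\mapsto F(z,x)$. Such functions are closed under composition, so abstractions can be nested and can contain applications.

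Realizability is defined by the following clauses, where every application displayed is required to be defined:
\begin{enumerate}
\item $e\mathrel{\mathsf r}\varphi$ iff $\varphi$, when $\varphi$ is atomic or $\bot$;
\item $e\mathrel{\mathsf r}\varphi\wedge\psi$ iff $e=\langle c,d\rangle$ with $c\mathrel{\mathsf r}\varphi$ and $d\mathrel{\mathsf r}\psi$;
\item $e\mathrel{\mathsf r}\varphi\vee\psi$ iff $e=\langle0,d\rangle$ with $d\mathrel{\mathsf r}\varphi$, or $e=\langle1,d\rangle$ with $d\mathrel{\mathsf r}\psi$;
\item $e\mathrel{\mathsf r}\varphi\to\psi$ iff $e\cdot d\mathrel{\mathsf r}\psi$ whenever $d\mathrel{\mathsf r}\varphi$;
\item $e\mathrel{\mathsf r}\exists x\,\varphi(x)$ iff $e=\langle a,d\rangle$ with $d\mathrel{\mathsf r}\varphi(a)$;
\item $e\mathrel{\mathsf r}\forall x\,\varphi(x)$ iff $e\cdot a\mathrel{\mathsf r}\varphi(a)$ for all $a$.
\end{enumerate}
Intuitionistic logic with equality is sound, by the usual terms built from abstraction, pairing and case distinction.

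\begin{lemma}\label{self}
For every $\DP$ formula $\delta(\underline x)$ there is a partial $\SP$ function $r_\delta$ such that $r_\delta(\underline a)$ realizes $\delta(\underline a)$ whenever $\delta(\underline a)$ is true. Conversely, if $\delta(\underline a)$ is realized then it is true. Consequently every true $\Pi_2^{\Pw}$ sentence is realized, and every realized arithmetical sentence is true.
\end{lemma}
\begin{proof}
We prove the first two claims together by induction on $\delta$. For an atom take $0$, and for a conjunction take a pair. For a disjunction select the first true disjunct. For $\delta\to\delta'$ take $\Lambda d.r_{\delta'}(\underline a)$, which works because a realized $\delta$ is true. A formula beginning with a bounded quantifier has the form $\forall y\,\gamma$ or $\exists y\,\gamma$, where $\gamma$ is a shorter $\DP$ formula. In the first case take $\Lambda y.r_\gamma(\underline a,y)$. In the second take $\langle b,r_\gamma(\underline a,b)\rangle$, where $b$ is the $<_L$-least witness. The converse follows from the clauses, a realizer of $\delta\to\delta'$ being applied to $r_\delta(\underline a)$ when $\delta$ is true.

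The same two constructions for quantifiers realize a true sentence $\forall\underline x\,\exists\underline y\,\delta$. An arithmetical sentence has the form $\forall w\,\delta$ with $\delta$ in $\DP$, so it is true if it is realized.
\end{proof}

\begin{proposition}\label{upper}
Every arithmetical theorem of $\CZFP+\ax{REA}+\ax{AC}$ is a theorem of $\KPP+V=L$.
\end{proposition}
\begin{proof}
By Lemma~\ref{self} it suffices to realize the axioms. The axioms $\ax{Ext}$, $\ax{Pair}$, $\ax{Union}$, $\ax{Pow}$, $\ax{Inf}$ and $\Delta_0$-Separation are true $\Pi_2^{\Pw}$ sentences.

For $\ax{Ind}_\varphi$, put $k=\Lambda g.\Lambda e.\Lambda x.\,e\cdot x\cdot(\Lambda y.\Lambda d.\,g\cdot g\cdot e\cdot y)$. If $e$ realizes the premise, then $k\cdot k\cdot e\cdot a$ realizes $\varphi(a)$, by $\in$-induction on $a$. So $k\cdot k$ realizes the axiom.

For $\ax{SCol}_\varphi$, let $e$ realize $\forall x\in a\,\exists y\,\varphi(x,y)$. For $x\in a$ we have $e\cdot x\cdot0=\langle y_x,d_x\rangle$ with $d_x\mathrel{\mathsf r}\varphi(x,y_x)$. By $\SP$ Replacement, $b=\{y_x\mid x\in a\}$ is a set, and it is a partial $\SP$ function of $a$ and $e$. For $y\in b$ let $m(y)$ be the $<_L$-least $x\in a$ with $y_x=y$. The two conjuncts of the conclusion are realized for this $b$ by
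$$\Lambda x.\Lambda c.\langle y_x,\langle0,d_x\rangle\rangle\qquad\text{and}\qquad\Lambda y.\Lambda c.\langle m(y),\langle0,d_{m(y)}\rangle\rangle.$$

Thus $\CZFP$ is realized. Over $\CZFP$, the axiom $\ax{REA}$ is equivalent to a $\Pi^{\Pw}_2$ sentence: we assert the existence of $K=C\times C$ along with $C$, and let $R$ range over subsets of $K$. The axiom $\ax{AC}$ follows from the $\Pi^{\Pw}_2$ sentence saying that for every $a$ there is an $f$ which is a choice function on $a$ if all elements of $a$ are inhabited. Both sentences are true by Proposition~\ref{vl}, so they are realized.
\end{proof}

\section{The strength of regular extensions}

\subsection{The case of regular sets}

By Lemma~\ref{zf2} and Proposition~\ref{vl}, each of the theories
\begin{equation}\label{chain}
\KPP+\ax{Har},\qquad\ax{ZF}_2,\qquad\ax{ZFC}_2,\qquad\KPP+V=L
\end{equation}
is contained in the next. By Proposition~\ref{inner} the first interprets the last by relativization to $L$, which does not change $\HF$. So the four theories have the same arithmetical theorems. Combining this with Propositions~\ref{lower} and~\ref{upper}, we obtain our main result.

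\begin{theorem}\label{main}
Let $\ax S$ be a theory which contains $\CZFP+\ax{Bd}$ and is contained in $\CZFP+\ax{REA}+\ax{AC}$, and let $\ax T$ be one of the theories in \eqref{chain}.
\begin{enumerate}
\item $\ax T$ proves an arithmetical sentence if and only if $\ax S$ proves its negative translation.
\item $\ax S$ and $\ax T$ prove the same $\Pi^0_2$ sentences. In particular they are equiconsistent and have the same provably total recursive functions.
\end{enumerate}
This applies to $\ax{CZF}+\ax{Pow}$ extended by any of $\ax{REA}$, $\ax{wREA}$ and $\ax{WS}+\ax{AMC}$, with or without $\ax{AC}$.
\end{theorem}

The last assertion follows from Lemma~\ref{bd}. All our arguments are primitive recursive transformations of derivations, so the equiconsistency is provable in arithmetic.

\begin{corollary}
The consistency of $\ax{CZF}+\ax{Pow}+\ax{REA}+\ax{AC}$ is provable in $\KPP$ from the existence of an ordinal $\alpha$ with $V_\alpha\vDash\KPP$. It is therefore provable in $\ax{ZF}$.
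\end{corollary}
\begin{proof}
Such a $V_\alpha$ satisfies full Separation, so it is a model of $\KPP+\ax{Har}$ by Lemma~\ref{har}, and Theorem~\ref{main} applies. In $\ax{ZF}$, take by reflection a limit $\alpha>\omega$ with $V_\alpha\prec_{\Sigma_2}V$. If the premise of an instance of $\DP$-Collection holds in $V_\alpha$, then $V_\alpha$ witnesses its conclusion in $V$. That conclusion is $\Sigma_2$ by \eqref{abs}, so it holds in $V_\alpha$. The other axioms of $\KPP$ are immediate.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{bd} uses closure under relations which need not be functional. We do not know whether $\CZFP+\ax{WS}$, without $\ax{AMC}$, has the same strength.
\end{remark}

\subsection{The case of inaccessible and Mahlo sets}

In $\CZFP$, call a set \emph{inaccessible} if it is regular, has $\omega$ as an element, and is closed under pairs, unions and power sets. Call an inaccessible set $M$ \emph{Mahlo} if, whenever $\forall x\in M\,\exists y\in M\,xRy$, there is an inaccessible $I\in M$ with $\forall x\in I\,\exists y\in I\,xRy$. The axiom $\ax{Inac}$ (resp.\ $\ax{Mahlo}$) says that every set belongs to an inaccessible (resp.\ Mahlo) set. Both imply $\ax{REA}$.

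On the classical side, let $\mathrm{In}(I)$ be the conjunction of the following statements:
\begin{itemize}
\item[(a)] $I$ is transitive and some element of $I$ witnesses $\ax{Inf}$;
\item[(b)] for every $x\in I$ there is a transitive $y\in I$ with $\forall z\subseteq x\,(z\in y)$;
\item[(c)] $\forall X\in I\,\forall R\,\exists b\in I\,\forall x\in X\,(\exists y\in I\,xRy\to\exists y\in b\,xRy)$.
\end{itemize}
Let $\mathrm{Ma}(M)$ be the formula
$$\mathrm{In}(M)\wedge\forall R\,\bigl(\forall x\in M\,\exists y\in M\,xRy\to\exists I\in M\,(\mathrm{In}(I)\wedge\forall x\in I\,\exists y\in I\,xRy)\bigr).$$

\begin{lemma}\label{largevalid}
In $\CZFP$, if $I$ is inaccessible then $\mathrm{In}(I)$ is valid, and if $M$ is Mahlo then $\mathrm{Ma}(M)$ is valid.
\end{lemma}
\begin{proof}
The value of (a) holds because $I$ is transitive and $\omega\in I$. For (b), let $x\in I$. By regularity the set $\{\bigcup^nx\mid n\in\omega\}$ belongs to $I$. So does its union $t$, the transitive closure of $x$, and $y=\Pw(t)$ is a witness. For (c), by Lemma~\ref{bounded} it suffices to treat an actual element $X$ of $I$. Then $\Pw(X)\subseteq I$, so $I$ can be used as the set $C$ in Lemma~\ref{bd} and in Section~\ref{ss:bd}.

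Let $M$ be Mahlo and let $R$ be any set. For $x,b\in M$ put
$$xR'b\quad\text{iff}\quad\exists y\in M\,\val{xRy}\to\exists y\in b\,\val{xRy}.$$
Given $x\in M$, regularity applied to $\{0\mid\exists y\in M\,\val{xRy}\}\in M$ yields $b\in M$ with $xR'b$. So there is an inaccessible $I\in M$ with $\forall x\in I\,\exists b\in I\,xR'b$. Since $I$ and $M$ are transitive,
$$\val{\forall x\in M\,\exists y\in M\,xRy\to\forall x\in I\,\exists y\in I\,xRy}$$
holds. As $I\in M$ and $\mathrm{In}(I)$ are valid, the claim follows from Lemmas~\ref{delta} and~\ref{logic}.
\end{proof}

\begin{lemma}\label{largerank}
In $\KPP+\ax{Har}$, $\mathrm{In}(I)$ implies that $\rk I$ is a weakly inaccessible cardinal, and $\mathrm{Ma}(M)$ implies that $\rk M$ is a weakly Mahlo cardinal.
\end{lemma}
\begin{proof}
Let $\kappa=\rk I$. By (a), $\kappa>\omega$ and $\kappa=\{\rk y\mid y\in I\}$. By (b), every nonzero $\beta<\kappa$ is a surjective image of an element of $I$, through the rank function on a suitable transitive set. If $X\in I$ and $f:X\to\kappa$, apply (c) to the relation $\rk y=f(x)$ on $X\times I$. All values of $f$ are then below $\rk b<\kappa$. So $\kappa$ is a regular cardinal, and it is not a surjective image of any element of $I$.

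If $X\in I$ maps onto an infinite $\beta<\kappa$, then $\Pw(X)$ maps onto $\Pw(\beta)$, and hence onto the next cardinal $\beta^+$. Since $\Pw(X)$ is included in an element of $I$, we get $\beta^+<\kappa$. Thus $\kappa$ is weakly inaccessible.

Assume $\mathrm{Ma}(M)$ and let $E$ be closed and unbounded in $\rk M$. For $x,y\in M$ put $xRy$ if $\rk x<\rk y\in E$. The rank of the resulting set $I$ is a regular limit point of $E$ below $\rk M$, so it belongs to $E$.
\end{proof}

\begin{theorem}
$\CZFP+\ax{Inac}$ proves the same $\Pi^0_2$ sentences as $\ax{ZFC}_2$ with the axiom that there are arbitrarily large inaccessible cardinals. Likewise, $\CZFP+\ax{Mahlo}$ proves the same $\Pi^0_2$ sentences as $\ax{ZFC}_2$ with the axiom that there are arbitrarily large Mahlo cardinals.
\end{theorem}
\begin{proof}
Weakly inaccessible and weakly Mahlo cardinals remain so in $L$. There they are strong limits, since Lemma~\ref{cond}(i) gives the generalized continuum hypothesis. So in each case the classical theory has the same arithmetical theorems as $\KPP+\ax{Har}$ with arbitrarily large cardinals of the weak kind, and as $\KPP+V=L$ with arbitrarily large cardinals of the strong kind. By Lemmas~\ref{largevalid} and~\ref{largerank}, the constructive theory proves the validity of the former, and the proof of Proposition~\ref{lower} applies.

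Conversely, work in $\KPP+V=L$. If $\kappa$ is inaccessible, then $L_\kappa$ is an inaccessible set by Proposition~\ref{vl} and Lemma~\ref{cond}(i). Suppose that $\kappa$ is Mahlo and $\forall x\in L_\kappa\,\exists y\in L_\kappa\,xRy$. The ordinals $\lambda<\kappa$ for which $L_\lambda$ has the same property form a closed unbounded set, which contains an inaccessible cardinal. So $L_\kappa$ is a Mahlo set.

For a set $I$ closed under pairs, relations on $I$ are subsets of $I$. Hence being inaccessible and being Mahlo are $\DP$ properties over $\CZFP$, and $\ax{Inac}$ and $\ax{Mahlo}$ are $\Pi^{\Pw}_2$ sentences. Under the respective hypothesis they are true, so they are realized by Lemma~\ref{self}, and the proof of Proposition~\ref{upper} applies.
\end{proof}

\end{document}
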